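\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\Ht}{\mathrm{ht}}
\newcommand{\ry}{\mathrm{y}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Sob}{\mathcal{S}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bq}{\mathbf{q}}
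\newcommand{\dti}{d^{\times}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CF}{F^\times\backslash\Aa^\times}
\newcommand{\AF}{F\backslash\Aa}

\begin{document}
\title{A short proof of subconvexity for $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the subconvex bounds of Michel and Venkatesh for $\GL_1$, $\GL_2$ and $\GL_2\times\GL_2$ over a number field. The bounds hold in all aspects, with an exponent independent of the field, and with polynomial dependence on the discriminant and on the fixed representation. An unfolding along the Bruhat decomposition takes the place of the regularized spectral expansion and of the local theory of trilinear forms.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The subconvexity problem}
Let $F$ be a number field of degree $d$, with ad\`ele ring $\Aa$ and absolute discriminant $D_F$. The central value of the (finite) $L$-function of an automorphic representation $\pi$ satisfies the convexity bound $L(\pi,1/2)\ll C(\pi)^{1/4+\eps}$, where $C(\pi)$ is the analytic conductor. The subconvexity problem asks for an exponent below $1/4$. Michel and Venkatesh \cite[Theorems 1.1 and 1.2]{MV} solved it for $\GL_1$ and $\GL_2$, and our purpose is to give a simpler proof of their two theorems.

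\begin{Theorem}\label{GL12}
Fix $0<\delta<10^{-5}$. Every automorphic representation $\pi$ of $\GL_1(\Aa)$ or $\GL_2(\Aa)$ with unitary central character satisfies
$$L(\pi,1/2)\ll_F C(\pi)^{1/4-\delta}.$$
\end{Theorem}

\begin{Rem}
Twisting by $|\cdot|^{it}$ gives the bound on the whole critical line. As usual in this problem, a representation of $\GL_2(\Aa)$ is understood to be cuspidal or of the form $\chi\boxplus\chi'$ with $\chi,\chi'$ unitary. (The central value for $\chi\circ\det$ is $L(\chi,0)L(\chi,1)$, for which no such bound holds.)
\end{Rem}

Theorem \ref{GL12} follows from the case $\pi_2=1\boxplus1$ of the next statement.

\begin{Theorem}\label{RSthm}
Fix $0<\delta<10^{-5}$. There are an absolute constant $b$ and a constant $c=c(d,\delta)$ such that any two automorphic representations $\pi_1,\pi_2$ of $\GL_2(\Aa)$ with unitary central characters satisfy
$$|L(\pi_1\otimes\pi_2,1/2)|\leq c\,\bigl(D_F\,C(\pi_2)\bigr)^{b}\,C(\pi_1\otimes\pi_2)^{1/4-\delta}.$$
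\end{Theorem}

\begin{Rem}
Many cases preceded \cite{MV}; those nearest to the present argument are in \cite{DFI1,DFI2,Mi,HM,Ve}. Since then the method of \cite{MV} has been extended by Hu, Michel and Nelson \cite{HMN}, and made explicit by Wu \cite{Wu}, Humphries and Yang \cite{HY} and Yang \cite{Ya}. The last paper obtains every $\delta<1/120$ for cuspidal $\pi$, which is far stronger than our exponent. The proofs in \cite{MV,Wu,HY,Ya} all use a regularized spectral expansion of a product of Eisenstein series, followed by local estimates for its terms. For prime level over $\Qq$ there is also a proof by the delta method \cite{AKKLLY}.
\end{Rem}

\subsubsection{An outline of the proof}
Let $\pi_1$ be cuspidal and put $Q=C(\pi_1)$. The central value is controlled by the integral of a product $\varphi_1\varphi_2$, with $\varphi_i\in\pi_i$, over a closed horocycle of length about $Q$. Thickening the horocycle turns this into $\int\varphi_1\varphi_2P$, where $P$ is an incomplete Eisenstein series which is essentially bounded. After amplification and Cauchy--Schwarz, one must show that
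\begin{equation}\label{intro}
\int\Psi(g)\,P(gu)\,\overline{P(g)}\,dg
\end{equation}
is small. Here $u$ comes from the amplifier, and $\Psi$ is a function of mean zero and small level.

Up to this point we follow \cite{Ve,MV}. Michel and Venkatesh now expand the analogue of \eqref{intro} spectrally, express the terms through $L$-functions and local trilinear forms, and apply a subconvex bound for character twists. That bound is in turn deduced from the equidistribution of translated torus orbits weighted by a character.

We observe that \emph{these weighted orbits are already present in \eqref{intro}}. Unfold one copy of $P$ and split the other into its two Bruhat cells. The small cell gives the integral of $\Psi$ over a long closed horocycle. The big cell gives an average over $x$ of the integrals of $\Psi$ over the orbits $y\mapsto a(y)n(x)$, weighted by the central character of $P$. Both are small by mixing, for an arbitrary smooth $\Psi$ and an arbitrary character. This is Proposition \ref{corr}.

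There is then no need for regularized integrals, degenerate terms, intertwining operators or the triple product formula. Two further devices remove the remaining technical work. A Sobolev inequality in the direction transverse to the horocycle replaces the lower bounds for archimedean Rankin--Selberg integrals. And since $\Psi$ is arbitrary, an Eisenstein series $\varphi_2$ may simply be multiplied by a cutoff function.

\subsubsection{Sources}
Amplification, with the primes and their squares, is taken from Duke, Friedlander and Iwaniec \cite{DFI1}. The link between a large central character and character twists is due to Michel \cite{Mi}. Proposition \ref{torus} and its use for twists are Venkatesh's argument \cite{Ve}, as extended in \cite[\S5.1]{MV}. We prove it afresh, obtaining its untwisted input from Margulis's thickening argument (see \cite{KM}) and the equidistribution of Hecke points (see \cite{COU}); Lemma \ref{horo} also contains a form of Sarnak's theorem on closed horocycles \cite{Sa}. Wave packets of Eisenstein series are used for subconvexity in \cite{Ve,Ne}. Bump functions in the Kirillov model, and Lemma \ref{kirillov}, come from \cite{Ve,MV}; see also \cite{JN}. The majorization in Lemma \ref{mass} is close to an idea of Blomer \cite{Bl}. The Bruhat unfolding is the classical way to compute inner products of Poincar\'e series. What we believe to be new is its use to pass directly from \eqref{intro} to Proposition \ref{torus}.

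\subsubsection{Structure of the paper}
Section \ref{s2} lists the standard results that we quote and proves the equidistribution statements. Sections \ref{s3} and \ref{s4} contain the local and global computations, and Section \ref{s5} proves the theorems. No result of \cite{MV} and no subconvex bound is assumed. A reader who accepts Proposition \ref{torus} may begin with \S\ref{thick}.

\subsection{Prime level and the modular surface}
The following special case is for orientation only. Let $F=\Qq$, let $q$ be prime and let $\omega$ be an even character modulo $q$. With $h$ supported in $[1/2,2]$, our series is
$$P(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(q)}\overline\omega(\gamma)\,h(q\operatorname{Im}\gamma z).$$
After one copy of $P$ has been unfolded we have $\operatorname{Im}z\asymp1/q$. In the other copy, the lower left entry of $\gamma$ is then $0$ or a bounded multiple of $q$. When it equals $q$, the contribution is an integral, over $\zeta$ in a compact set, of
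$$\frac1q\sum_{m\bmod q}\overline\omega(m)\,\Psi\Bigl(\frac{\zeta-m}{q}\Bigr).$$
This is a sum over Hecke points weighted by a character, of the kind estimated in \cite{Ve}.

\section{Norms and equidistribution on adelic quotients}\label{s2}

\subsection{Notation}

\subsubsection{The two cases; implicit constants}\label{const}
The theorems will be deduced from two cases. In both, $\pi_2$ is cuspidal or equal to $1\boxplus1$.
\begin{itemize}
\item[(I)] $\chi$ is a unitary character of $\CF$, $Q=C(\chi)$ and $L(s)=L(\pi_2\otimes\chi,s)$.
\item[(II)] $\pi_1$ is cuspidal, $Q=C(\pi_1)$ and $L(s)=L(\pi_1\otimes\pi_2,s)$. We write $\omega=\omega_1\omega_2$ for the product of the central characters.
\end{itemize}
From now on $A\ll B$ means $|A|\leq c\,(D_FC(\pi_2))^bB$. Here $b$ is absolute, while $c$ may depend on $d$, on $\eps$ and on the number of derivatives taken. In estimates at a single place, $b=0$. We write $A\lesssim B$ if $A\ll Q^\eps B$ for every $\eps>0$. Put
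\begin{equation}\label{param}
\Delta=Q^{1/25000},\qquad R=\Delta^{16},\qquad M=\Delta^{32}.
\end{equation}
Our goal in both cases is
\begin{equation}\label{goal}
L(1/2)\lesssim (Q/\Delta)^{1/2}.
\end{equation}
By convexity we may assume that $Q$ exceeds any given quantity of the form $c\,(D_FC(\pi_2))^b$. A positive number $N$ is called \emph{near $Q$} if $Q/M\lesssim N\lesssim QM$.

\subsubsection{Groups and measures}
Let $G=\GL_2$, with centre $Z$, upper triangular subgroup $B$ and standard maximal compact subgroup $K=\prod K_v$. Put
$$a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad \bar n(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\quad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
For an ideal $\fm$, of norm $\Nm\fm$, let $K(\fm)$ be the principal congruence subgroup of $K_{\rm f}=\prod_{v<\infty}K_v$. Let $K_1(\fm)\subset K_{\rm f}$ consist of the matrices with bottom row $\equiv(0,1)$ modulo $\fm$. For a finite set $T$ of finite places put $K_T=\prod_{v\in T}K_v$. The residue field at $v$ has $q_v$ elements, and $\varpi_v$ is a uniformizer. We write $|\cdot|_v$ for the normalized absolute value and $|\cdot|$ for the product of these; on $\Rr$ and $\Cc$ themselves, $|\cdot|$ is the usual modulus.

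Let $\psi$ be the standard character of $\AF$ and $\fd$ the different. We take $dx$ self-dual. The measure $\dti y$ gives mass $1$ to each $\fo_v^\times$ and equals $dy/|y|_v$ at infinity. The group $K$ and the quotient $\bfX=Z(\Aa)G(F)\backslash G(\Aa)$ carry probability measures. Then
\begin{equation}\label{iwasawa}
\int_\bfX\sum_{\gamma\in B(F)\backslash G(F)}f(\gamma g)\,dg=c_F\int_K\int_{\CF}\int_{\AF}f(n(x)a(y)k)\,dx\,\frac{\dti y}{|y|}\,dk .
\end{equation}
By the usual volume formulas, $c_F$, the class number and the volume of the norm one id\`ele classes are all $\asymp1$ in the sense of \S\ref{const}.

\subsubsection{Heights}
Put $\ry(zn(x)a(y)k)=|y|$. Equivalently $\ry(g)=|\det g|/\|(0,1)g\|^2$, where $\|\cdot\|$ is the product of the standard normalized $K_v$-invariant norms on the spaces $F_v^2$. Set
$$\Ht(g)=\max_{\gamma\in G(F)}\ry(\gamma g),\qquad H(x)=\|(1,x)\|\asymp\prod_v\max(1,|x_v|_v),$$
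so that $\ry(wn(x))=H(x)^{-2}$. The finite part of $\int_\Aa H(x)^{-s}dx$ is $D_F^{-1/2}\zeta_F(s-1)/\zeta_F(s)$. Hence
\begin{equation}\label{Hvol}
\int_\Aa H(x)^{-2-\eps}dx\ll1,\qquad \mathrm{vol}\{x:H(x)\leq Y\}\ll Y^{2+\eps}.
\end{equation}
If $u\in Z(\Aa)Ka(y)K$ with all $|y_v|_v\geq1$, put $\|u\|=|y|$. Then $\|n(x)\|\asymp H(x)^2$ and $\|u\|^{-1}\leq\ry(gu)/\ry(g)\leq\|u\|$.

\subsubsection{Functions and norms}
Functions on $G(F)\backslash G(\Aa)$ always have a unitary central character, and $G(\Aa)$ acts on them by right translation. A function has \emph{level $\fm$} if $K(\fm)$ fixes it. An \emph{operator of order $\leq k$} is a product $\cD=\prod_{v|\infty}\cD_v$, where each $\cD_v$ is a monomial of degree $\leq k$ in the standard real basis of the Lie algebra of $G(F_v)$. Put $\Sob_k(\Phi)=\sum_\cD\|\cD\Phi\|_2$, the sum being over these operators.

We regard a character $\eta$ of $\CF$ as a function on $G(\Aa)$ through the determinant, and put
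$$\scP\Phi=\sum_\eta\langle\Phi,\eta\rangle\,\eta,$$
where $\eta^2$ is the central character of $\Phi$. This orthogonal projection commutes with translations. If $\Phi$ is fixed by $a(\fo_v^\times)$ for all finite $v\nmid\fm$, then only characters unramified at these places occur. Their number is $\ll\Nm\fm^\eps$, since any two differ by a quadratic character. For such $\Phi$,
\begin{equation}\label{Pbound}
\|\scP\Phi\|_\infty\ll\Nm\fm^\eps\,\|\Phi\|_1 .
\end{equation}
We call $\Psi$ \emph{tame} if $\scP\Psi=0$, if $\Psi$ has a level of norm $\lesssim M$, and if $\|\cD\Psi\|_\infty\lesssim M$ for all $\cD$ of order $\leq7$.

\subsection{Quoted results}\label{quoted}
We use freely the theory of Kirillov models, newvectors and Rankin--Selberg $L$-functions \cite{JL,Ja,Ca}. We write $L(\pi,s)=\sum\lambda_\pi(\fn)\Nm\fn^{-s}$. The other inputs are as follows.

\subsubsection{Bounds for matrix coefficients}
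The local components of cuspidal representations satisfy the bound $7/64$ towards the Ramanujan conjecture \cite{BB}. In particular the inverse roots of the local factors of $L(\pi,s)$ and $L(\pi\otimes\pi',s)$ have modulus at most $q_v^{7/64}$ and $q_v^{7/32}$ respectively.

Since $3/8<1/2-7/64$, the bounds of \cite{CHH}, in the form given in \cite[\S9.1]{Ve}, yield the following when $\scP\Phi=0$. If $u\in G(F_\infty)$, then
\begin{equation}\label{mixinf}
\langle u\Phi,\Phi'\rangle\ll\|u\|^{-3/8}\,\Sob_2(\Phi)\,\Sob_2(\Phi').
\end{equation}
If $u\in\prod_{v\in T}G(F_v)$, with $\Phi$ fixed by $K_T\cap K(\fm)$ and $\Phi'$ fixed by $K_T$, then
\begin{equation}\label{mixfin}
\langle u\Phi,\Phi'\rangle\ll\Nm\fm^{3/2}\,\|u\|^{-3/8}\,\|\Phi\|_2\,\|\Phi'\|_2 .
\end{equation}
The spectral decomposition enters our proof only through these two inequalities.

\subsubsection{Convexity}
Iwaniec's estimate \cite{Iw} (see \cite{Li} for general $L$-functions) states that
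\begin{equation}\label{iwaniec}
\sum_\fn|\lambda_\pi(\fn)|^2\Nm\fn^{-1-\eps}\ll C(\pi)^\eps .
\end{equation}
We also have $C(\pi_2\otimes\chi)\ll C(\chi)^2$ and\footnote{The upper bounds are in \cite{BH}. For the lower bound, let $f_1,f_2,f$ be the conductor exponents of $\pi_1,\pi_2,\pi_1\otimes\pi_2$ at a finite place. If $f_2=0$ then $f=2f_1$. Otherwise, each slope greater than $f_2$ of the parameter of $\pi_1$ occurs twice in the tensor product, so $f\geq2(f_1-2-2f_2)\geq2f_1-8f_2$. At infinity use $1+|\nu|\leq(1+|\nu+\nu'|)(1+|\nu'|)$.}
\begin{equation}\label{cond}
C(\pi_1\otimes\pi_2)\asymp C(\pi_1)^2 .
\end{equation}
The functional equation and the Phragm\'en--Lindel\"of principle now give the convexity bound. In both cases it reads $L(1/2)\lesssim Q^{1/2}$ and
\begin{equation}\label{convex}
L(s)\lesssim Q\,(1+|s|)^{3d}\qquad(\Re s=0).
\end{equation}

\subsubsection{Primes}\label{primes}
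There is an absolute $b$ such that $F$ has $\gg U/\log U$ prime ideals of norm at most $U$ whenever $U\geq c(d)D_F^b$; see \cite{We} and \cite[\S3]{TZ}. (For a fixed field the prime ideal theorem suffices.) Let $U$ be $Q^{1/40}$ or $\Delta^8$, and let an ideal of norm at most $Q^3$ be given. By pigeonholing, there is a set of $\gtrsim U$ primes not dividing this ideal whose norms lie in an interval $[U'/2,U']$, with $U\lesssim U'\leq U$. We call this a \emph{set of primes of size $U$}.

\subsection{Reduction theory and the Sobolev inequality}
Minkowski's theorem gives $\Ht\gg1$, and \eqref{iwasawa} gives $\mathrm{vol}\{\Ht>Y\}\ll1/Y$. By Hadamard's inequality and the product formula, $\ry(\gamma g)\ry(\gamma'g)\leq1$ whenever $B(F)\gamma\neq B(F)\gamma'$. Consequently
\begin{equation}\label{htbound}
\Ht(g)\leq\max(\ry(g),\ry(g)^{-1}).
\end{equation}
It also follows that on the set $\Ht>1$ the height is locally of the form $\ry(\gamma g)$. It is therefore smooth there, with $\cD\,\Ht\ll\Ht$.

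\begin{Lemma}\label{geom}
\textup{(a)} We have $\sum'_\gamma\ry(\gamma g)^{1+\eps}\ll1$, where the sum is over $B(F)\backslash G(F)$ with one largest term omitted.

\textup{(b)} If $\Phi$ is smooth of level $\fm$, then $\Phi(g)\ll\Ht(g)^{1/2}\,\Nm\fm^{3/2}\,\Sob_5(\Phi)$.
\end{Lemma}

\begin{proof}
We may assume that $g=a(y)n(x)k$ with $|y|=\Ht(g)$. Let $\mathcal B\subset\Aa$ be the box defined by $|x_v|_v\leq1$ for all $v$. By the product formula, a translate of $\mathcal B$ contains $\ll1+|y|\ll|y|$ points of $y^{-1}F$.

(a) The remaining cosets are represented by $wn(\xi)$ with $\xi\in F$, and $\ry(wn(\xi)g)=|y|^{-1}H(x+\xi/y)^{-2}$. Translation by an element of $\mathcal B$ changes $H$ by a bounded factor. So the sum is $\ll|y|^{-1-\eps}\cdot|y|\int_\Aa H^{-2-2\eps}\ll1$.

(b) Let $\Omega=\Omega_\infty K_{\rm f}$, with $\Omega_\infty$ a fixed compact neighbourhood of the identity. Apply the Euclidean Sobolev inequality at each infinite place in turn, noting that $\dim_\Rr G(F_v)\leq8$. As $|\mathrm{PGL}_2(\fo/\fm)|\leq\Nm\fm^3$, we get
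$$|\Phi(g)|^2\ll\Nm\fm^3\sum_{\cD}\int_\Omega|\cD\Phi(gg')|^2dg',$$
with $\cD$ of order $\leq5$. It remains to show that $\ll|y|$ elements $\gamma\in\mathrm{PGL}_2(F)$ satisfy $g^{-1}\gamma g\in Z(\Aa)\Omega\Omega^{-1}$. Each has $\ry(\gamma g)\gg1$, so by (a) they lie in $\ll1$ cosets of $B(F)$. Two in the same coset differ by some $n(\xi)a(\alpha)$ for which $n(\xi/y+(\alpha-1)x)a(\alpha)$ lies, modulo the centre, in a fixed compact set with finite part $K_{\rm f}$. This leaves $\ll1$ choices of $\alpha$, and for each of them $\ll|y|$ choices of $\xi$.
\end{proof}

\subsection{Uniform distribution of horocycles}
Fix a function $\phi\geq0$ in $C_c^\infty(F_\infty^\times)$, supported where $1/2\leq|r|\leq2$, with $\int\phi(r)\,dr=1$.

\begin{Lemma}\label{horo}
Let $\Phi$ be a smooth function on $\bfX$ of level $\fm$, with $\scP\Phi=0$. Let $\Phi_r$ denote either $\phi(r)\Phi$ or $\phi(r)\,a(r)\Phi$. Let $T$ be a finite set of finite places, and let $t$ be an id\`ele with $|t_v|_v\geq1$ for all $v$ and $t_v=1$ for finite $v\notin T$. Then
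\begin{equation}\label{piece}
\int_{K_T}\int_{F_\infty}\Phi_r\bigl(g\,k\,n(r)\,a(t)^{-1}\bigr)\,dr\,dk\ll\Ht(g)^{1/2}\,\Nm\fm^3\,|t|^{-3/8}\,\Sob_7(\Phi).
\end{equation}
Moreover, for $|y|\leq1$,
\begin{equation}\label{closed}
\int_{\AF}\Phi(n(x)a(y))\,dx\ll\Nm\fm^3\,|y|^{3/8}\,\Sob_7(\Phi).
\end{equation}
\end{Lemma}

\begin{proof}
Call the left side of \eqref{piece} $I(g)$; it has level $\fm$. We first bound $\|I\|_2$ for an arbitrary smooth family $\Phi_r$ of level $\fm$, annihilated by $\scP$ and supported in $r\in\operatorname{supp}\phi$. Put $\Phi^*=\int n(t_\infty r)\Phi_r\,dr$, so that $I$ is the projection of $a(t)^{-1}\Phi^*$ to the $K_T$-invariants. By \eqref{mixinf} and the local integrability of $|\cdot|_v^{-3/4}$,
$$\|\Phi^*\|_2^2=\iint\bigl\langle n(t_\infty(r-r'))\Phi_r,\Phi_{r'}\bigr\rangle\,dr\,dr'\ll|t_\infty|^{-3/4}\sup_r\Sob_2(\Phi_r)^2 .$$
Pairing with $K_T$-invariant unit vectors and using \eqref{mixfin}, we obtain
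\begin{equation}\label{L2}
\|I\|_2\ll\Nm\fm^{3/2}\,|t|^{-3/8}\sup_r\Sob_2(\Phi_r).
\end{equation}

Now let $X$ be a basis vector of the Lie algebra of $G(F_v)$, with $v\mid\infty$. Write $\mathrm{Ad}(n(-r))X=X^+(r)+X^-(r)$, where $X^+$ is strictly upper triangular and $X^-$ is lower triangular. In $XI$, the part $X^+(r)$ differentiates the variable in $n(r)$; we integrate this term by parts. The part $X^-(r)$ acts on $\Phi_r$ through $\mathrm{Ad}(a(t))X^-(r)$. This is bounded together with its derivatives in $r$, because $\mathrm{Ad}(a(t))$ divides the lower left entry by $t_v$.

Thus $XI$ is an integral of the same form. Its family is a combination, with bounded smooth coefficients, of $\Phi_r$ and its first derivatives along $r_v$ and $G(F_v)$. Iterating and applying \eqref{L2} gives $\Sob_5(I)\ll\Nm\fm^{3/2}|t|^{-3/8}\Sob_7(\Phi)$. Lemma \ref{geom}(b) now gives \eqref{piece}.

For \eqref{closed}, take $T=\emptyset$, $\Phi_r=\phi(r)\Phi$ and $|t|=1/|y|$. The point $g=n(x)a(yt)$ has height $1$, and $g\,n(r)a(t)^{-1}=n(x+ytr)a(y)$. Integrate \eqref{piece} over $x\in\AF$.
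\end{proof}

\subsection{Torus orbits weighted by a character}
Let $N>0$ and $x\in\Aa$ be such that $N$ and $H(x)$ are near $Q$. Let $T$ be the set of finite places where $|x_v|_v>1$. Define a measure on $\bfX$ by
$$\mu(\Phi)=\int_{1/4\leq N|y|\leq4}\Phi(a(y)n(x))\,\dti y\qquad(y\in\CF).$$
We first majorize $\mu$ by a measure to which Lemma \ref{horo} applies.

\begin{Lemma}\label{major}
There is a positive measure $\nu$ on $\bfX$, of mass $\ll1$, with the following properties.

\textup{(a)} If $\Phi\geq0$ is fixed by $K_T\cap K(\fm)$, then $\mu(\Phi)\lesssim\Nm\fm^4\,\nu(\Phi)$.

\textup{(b)} If $\Phi$ is smooth of level $\fm$, then $\nu(\Phi-\scP\Phi)\lesssim M^2\,\Nm\fm^3\,Q^{-3/8}\,\Sob_7(\Phi)$.
\end{Lemma}

\begin{proof}
We may subtract from $x$ an ad\`ele $x'$ which is zero on $T$, integral at the other finite places and bounded at infinity. Indeed $n(x')$ preserves the invariance properties in question, and changes $\Sob_7$ by a bounded factor. So assume that $x_v=0$ for finite $v\notin T$ and that $|x_v|_v\geq1$ for $v\mid\infty$. Put $t_v=x_v$ for $v\in T$ or $v\mid\infty$, and $t_v=1$ otherwise. Then $|t|\asymp H(x)$. Define
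$$\nu(\Phi)=\int_{1/8\leq N|y|\leq8}\int_{K_T}\int_{F_\infty}\Phi\bigl(a(yt)\,k\,n(r)\,a(t)^{-1}a(r)\bigr)\,\phi(r)\,dr\,dk\,\dti y .$$
Here $\Ht(a(yt))\lesssim M^2$ by \eqref{htbound}, and $|t|\gtrsim Q/M$. So (b) follows from \eqref{piece}.

For (a), let $\rho\in\prod_{v\in T}\fo_v^\times$ and put $k_\rho=n(\rho)a(\rho)\in K_T$. Then
$$a(y\rho r)\,n(x)=a(yt)\,k_\rho\,n(r)\,a(t)^{-1}a(r).$$
Substitute $y\rho r$ for $y$ in $\mu(\Phi)$ and average over $\rho$ and $r$. This bounds $\mu(\Phi)$ by the integral defining $\nu(\Phi)$, with the average over $k$ replaced by the average over $k_\rho$.

As a function of $k_v$, the integrand is right invariant under the group $K_v'$ of matrices in $K_v\cap K(\fm)$ whose upper right entry lies in $t_v^{-1}\fm$. This group has index at most $2|t_v|_v\Nm\fm_v^4$ in $K_v$. The upper right entry of $k_\rho^{-1}k_{\rho'}$ is $\rho'/\rho-1$. So the $\rho_v$ for which $k_{\rho_v}$ lies in a given coset of $K_v'$ form a set of measure at most $2/|t_v|_v$. The average over $k_\rho$ is therefore at most $4^{|T|}\Nm\fm^4$ times the average over $k$, and $4^{|T|}\lesssim1$.
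\end{proof}

\begin{Prop}\label{torus}
Let $N$ and $H(x)$ be near $Q$, and let $\Psi$ be tame. Let $V$ be smooth and supported in $[1/2,2]$, with $V,V',V''\ll1$. Then, uniformly in the unitary character $\chi'$ of $\CF$,
$$\int_{\CF}\Psi(a(y)n(x))\,\chi'(y)\,V(N|y|)\,\dti y\lesssim M^6Q^{-1/80}.$$
\end{Prop}

\begin{proof}
Let $\fm$ be the level of $\Psi$. Choose a set of primes of size $U=Q^{1/40}$ avoiding $\fm$ and $T$. We may assume that $x$ vanishes at these primes, since it is integral and $\Psi$ is spherical there. Let $\ell$ run over the id\`eles $\varpi_\fp/\varpi_{\fp'}$, for $\fp\neq\fp'$ in the set, and let $\mathbb E_\ell$ denote the average. Then $1/2\leq|\ell|\leq2$, and $a(\ell)$ commutes with $n(x)$.

Substitute $y\ell$ for $y$ and average over $\ell$. Only $1/4\leq N|y|\leq4$ contributes. On this range, separate $y$ from $\ell$ in $V(N|y\ell|)$ by Mellin inversion along the imaginary axis. We find that the integral is $\ll\mu(|\Psi'|)\ll\mu(|\Psi'|^2)^{1/2}$ for some function of the form
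$$\Psi'=\mathbb E_\ell\,c_\ell\,a(\ell)\Psi,\qquad|c_\ell|=1 .$$

The pairs $(\ell,\ell')$ with a prime in common form a proportion $\lesssim1/U$. The others have $\|a(\ell/\ell')\|\gtrsim U^4$. Hence $\|\Psi'\|_2^2\lesssim M^2/U$ by \eqref{mixfin}. The function $|\Psi'|^2$ is fixed by $a(\fo_v^\times)$ for $v\nmid\fm$, so \eqref{Pbound} gives $\nu(\scP|\Psi'|^2)\lesssim M^2/U$.

Each product $a(\ell)\Psi\cdot\overline{a(\ell')\Psi}$ has a level of norm $\lesssim MU^4$, and $\Sob_7$-norm $\lesssim M^2$. Apply Lemma \ref{major}(a) to $|\Psi'|^2$, and Lemma \ref{major}(b) to each of these products. This gives
$$\mu(|\Psi'|^2)\lesssim M^4\bigl(M^2U^{-1}+M^4(MU^4)^3Q^{-3/8}\bigr)\ll M^{11}Q^{-1/40}.\qedhere$$
\end{proof}

\section{Integral representations: local computations}\label{s3}

\subsection{Test vectors}\label{vectors}
We use the Kirillov model of $\pi_v$ with respect to $\psi_v$; its invariant inner product is that of $L^2(F_v^\times,\dti y)$. At a finite place we take the newvector
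$$W_v(y)=|y\fd|_v^{1/2}\lambda_\pi(y\fd_v),$$
where $\lambda_\pi$ vanishes on non-integral ideals. At an infinite place we take
$$W_v(y)=|y|_v^{1/2}\int_{F_v^\times}\phi_v(zy)\,\phi_v(1/z)\,\dti z,$$
where $\phi_v\geq0$ is a nonzero smooth function supported close to $1$. This $W_v$ is a bump function, and so belongs to every Kirillov model. We shall need only two choices of $\phi_v$ for each of $\Rr$ and $\Cc$. Put $W_\pi=\prod_vW_v$.

\begin{Lemma}\label{kirillov}
Let $v\mid\infty$, and let $\cD_v$ be a monomial of degree $k$. Then $C(\pi_v)^{-k/[F_v:\Rr]}\,\cD_vW_v$ lies in a bounded subset of $C_c^\infty(F_v^\times)$ depending only on $k$.
\end{Lemma}

\begin{proof}
Suppose $F_v=\Rr$, and let $(\nu_1,\nu_2)$ be the infinitesimal character. The elementary matrices $e_{12}$ and $e_{11}$ act by $2\pi iy$ and $y\partial_y$. The elements $e_{11}+e_{22}$ and $\sum e_{ij}e_{ji}$ act by the scalars $\nu_1+\nu_2$ and $\nu_1^2+\nu_2^2-\frac12$. Solving for $e_{21}$ gives
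$$e_{21}=-(2\pi iy)^{-1}\bigl(y\partial_y-\tfrac12-\nu_1\bigr)\bigl(y\partial_y-\tfrac12-\nu_2\bigr).$$
All coefficients are thus $\ll(1+|\nu_1|)(1+|\nu_2|)\asymp C(\pi_v)$.

If $F_v=\Cc$, let $\pi_v$ be induced from the characters $y^{\nu_j}\bar y^{\nu_j'}$. The same formulas hold for the two factors of the complexified Lie algebra, in the variables $y$ and $\bar y$. Since $\nu_j+\overline{\nu_j'}$ is bounded, $\prod(1+|\nu_j|)\asymp\prod(1+|\nu_j'|)\asymp C(\pi_v)^{1/2}$.
\end{proof}

We call $\prod_{v|\infty}C(\pi_v)^{-\deg\cD_v/[F_v:\Rr]}\,\cD_v$ a \emph{$\pi$-normalized operator}.

\subsection{Gauss sums}
An entire function $\mathcal G$ will be called \emph{harmless} if $|\mathcal G(1/2)|\gtrsim1$ and $\mathcal G(s)\lesssim(1+|s|)^{c(d)}$ for $0\leq\Re s\leq2$.

\begin{Lemma}\label{gauss}
In case \textup{(I)}, let $L_0(s)$ be $L(s)$ without its factors at the primes where $\chi$ ramifies. One can choose the $\phi_v$, and $x\in\Aa$ with $H(x)\asymp Q$, so that
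$$\int_{\Aa^\times}W_{\pi_2}(y)\,\psi(xy)\,\chi(y)\,|y|^{s-1/2}\,\dti y=Q^{-1/2}\,\mathcal G(s)L_0(s)\qquad(\Re s>1)$$
with $\mathcal G$ harmless.
\end{Lemma}

\begin{proof}
If $v$ is finite and $\chi_v$ is unramified, take $x_v=0$. The local integral is the local factor of $L(s)$, multiplied by $\chi_v(\fd)^{-1}|\fd|_v^{1/2-s}$. If $\chi_v$ has conductor exponent $m\geq1$, take $x_v=\varpi_v^{-m}$. Only the shell $|y\fd|_v=1$ contributes. It gives $|\fd|_v^{1/2-s}$ times a Gauss sum of modulus $q_v^{-m/2}(1-q_v^{-1})^{-1}$.

If $v\mid\infty$, define $x_v\in F_v$ by $\chi_v(e^z)=\psi_v(-x_vz)$. Then $1+|x_v|_v\asymp C(\chi_v)$, and the local integral is
$$\int W_v(y)\,|y|_v^{s-1/2}\,\psi_v\bigl(x_v(y-\log y)\bigr)\,\dti y .$$
The phase has a single critical point, at $y=1$, and it is nondegenerate. By stationary phase the integral is $\ll(1+|s|)^{O(1)}C(\chi_v)^{-1/2}$. Since $W_v(1)>0$, it has modulus $\asymp C(\chi_v)^{-1/2}$ at $s=1/2$ once $|x_v|$ exceeds a constant. For $|x_v|$ below this constant we use a second $\phi_v$, supported so close to $1$ that the oscillating factor has real part at least $1/2$.
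\end{proof}

\section{Integral representations: global computations}\label{s4}

\subsection{The automorphic forms}
For $\pi$ cuspidal or $1\boxplus1$, we let $\varphi_\pi\in\pi$ be a form with
\begin{equation}\label{fourier}
\varphi_\pi(n(x)a(y))=\sum_{\xi\in F^\times}W_\pi(\xi y)\,\psi(\xi x).
\end{equation}
In the cuspidal case it is the product of the vectors of \S\ref{vectors}. For $1\boxplus1$ we take the value at $s=1/2$ of
$$E_\Theta(g,s)=\int_{\CF}\sum_{\xi\in F^2\setminus\{0\}}\Theta(z\xi g)\,|\det zg|^s\,\dti z .$$
The Schwartz function $\Theta$ is specified by its partial Fourier transform $\int\Theta(\alpha,x)\psi(-\beta x)\,dx$. This is to be $\phi_v(\alpha)\phi_v(\beta)$ at the infinite places and $1_{\fo_v}(\alpha)1_{\fd_v^{-1}}(\beta)$ at the finite ones, so that $\varphi_{1\boxplus1}$ has level one. Poisson summation in the second coordinate of $\xi$ gives \eqref{fourier}. No constant term appears there, because $\phi_v(0)=0$.

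\begin{Lemma}\label{mass}
Let $\pi$ be cuspidal, and let $\cD$ be a $\pi$-normalized operator of bounded order. Then
$$\int_\bfX|\cD\varphi_\pi|^2\,\Ht^{1+\eps}\ll C(\pi)^{O(\eps)} .$$
\end{Lemma}

\begin{proof}
Majorize $\Ht(g)^{1+\eps}$ by $\sum_\gamma\ry(\gamma g)^{1+\eps}$, and apply \eqref{iwasawa} and Parseval's identity. The result is
$$c_F\prod_v\int_{K_v}\int_{F_v^\times}|kW_v'(y)|^2\,|y|_v^\eps\,\dti y\,dk,$$
where $\prod W_v'=\cD W_\pi$. At the unramified finite places $kW'_v=W_v$, and together they contribute $\ll C(\pi)^\eps$ by \eqref{iwaniec}.

At each other place $\|kW_v'\|=\|W_v'\|\ll1$. If $v$ is finite, then $kW_v'$ is fixed by $n(x)$ for $x$ in the conductor, so it is supported where $|y\fd|_v\leq C(\pi_v)$. If $v$ is infinite, multiplication by $y$ is given by the Lie algebra, so $\|y\cdot kW_v'\|\ll C(\pi_v)^{1/[F_v:\Rr]}$ by Lemma \ref{kirillov}; we then use H\"older's inequality. In either case the local factor is $\ll(C(\pi_v)/|\fd|_v)^\eps$.
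\end{proof}

Fix a smooth non-increasing function $\vartheta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\varphi^\flat=\vartheta(\Ht/R)\,\varphi$.

\begin{Lemma}\label{trunc}
Let $\varphi$ be the image of $\varphi_{\pi_2}$ under an operator of order $\leq3$, and let $\cD$ have order $\leq7$. Then $\cD\varphi\ll\Ht^{1/2+\eps}$, and
$$\|\cD\varphi^\flat\|_\infty\lesssim R^{1/2},\qquad\|\varphi^\flat\|_2\lesssim1,\qquad\|\scP\varphi^\flat\|_\infty\lesssim R^{-1/2}.$$
\end{Lemma}

\begin{proof}
For cuspidal $\pi_2$ the first bound follows from Lemmas \ref{mass} and \ref{geom}(b). For $1\boxplus1$ we have $\cD\varphi=E_\Theta(\cdot,1/2)$, where $\Theta$ has been altered at infinity. Let $\widehat\Theta$ be its symplectic Fourier transform. Poisson summation over $F^2$ in the range $|\det zg|\leq1$ gives
$$E_\Theta(g,1/2)=\int_{|\det zg|\geq1}\sum_{\xi\neq0}(\Theta+\widehat\Theta)(z\xi g)\,|\det zg|^{1/2}\,\dti z+O(1).$$
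For any $\sigma>1/2$, the line spanned by $(0,1)\gamma$ contributes at most
$$\int_{\Aa^\times}\bigl|(\Theta+\widehat\Theta)((0,z)\gamma g)\bigr|\,|\det zg|^\sigma\,\dti z\ll_\sigma\ry(\gamma g)^\sigma .$$
Take $\sigma=1/2+\eps$ for a line with $\ry(\gamma g)$ maximal, and $\sigma=1+\eps$ for the others. Lemma \ref{geom}(a) then gives the first bound.

Together with $\mathrm{vol}\{\Ht>Y\}\ll1/Y$, it implies the next two bounds, and also $\|\varphi-\varphi^\flat\|_1\lesssim R^{-1/2}$. The last bound now follows from \eqref{Pbound}, since $\langle\varphi,\eta\rangle=0$ for all $\eta$. To see this for $1\boxplus1$, average over $K_va(\varpi_v)K_v$. The eigenvalue on $\varphi$ is $2q_v^{1/2}/(q_v+1)<1$, whereas that on $\eta$ has modulus $1$.
\end{proof}

\subsection{The approximate functional equation}
Define $\tau\in\Rr$ by $\chi=|\cdot|^{i\tau}$ in case (I) and by $\omega=|\cdot|^{2i\tau}$ in case (II), if the character has this form. Otherwise put $\tau=0$. The only possible pole of $L(s)$ is at $1-i\tau$, and it is at most double. Write $\hat h(s)=\int_0^\infty h(t)t^{-s}\,dt/t$. Fix a smooth $h_0$ supported in $[1/2,2]$ with $\hat h_0(1/2)=1$, and define $h$ by
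$$\hat h(s)=\hat h_0(s)\Bigl(\frac{s-1+i\tau}{-1/2+i\tau}\Bigr)^2 .$$
Then $h$ is supported in $[1/2,2]$, its derivatives are bounded uniformly in $\tau$, and $\hat h(s)L(s)$ is entire.

In case (I), let $L_0$ be as in Lemma \ref{gauss}. In case (II), put $L_0(s)=\sum\lambda_{\pi_1}(\fn)\lambda_{\pi_2}(\fn)\Nm\fn^{-s}$. The quotient $L/L_0$ is a product of factors at the ramified primes, multiplied in case (II) by a partial $L$-function $L(\omega,2s)$. By the bounds of \S\ref{quoted} for the local roots,
\begin{equation}\label{euler}
L(s)=L_0(s)\sum_\fn e(\fn)\Nm\fn^{-s},\qquad\sum_\fn|e(\fn)|\,\Nm\fn^{-1/2-\eps}\lesssim1 .
\end{equation}

\begin{Lemma}\label{afe}
Let $\mathcal G$ be harmless, and put
\begin{equation}\label{Jdef}
J(N)=\frac1{2\pi i}\int_{(2)}\hat h(s)\,\mathcal G(s)\,L_0(s)\,N^s\,ds .
\end{equation}
If $J(N)\lesssim Q/\Delta$ for $Q/\Delta\leq N\leq Q\Delta$, then \eqref{goal} holds.
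\end{Lemma}

\begin{proof}
The sum $S(N)=\sum e(\fn)J(N/\Nm\fn)$ is given by \eqref{Jdef} with $L$ in place of $L_0$. So, by Mellin inversion,
$$\mathcal G(1/2)L(1/2)=\int_0^\infty S(N)\,N^{-3/2}\,dN .$$
Moving the contour to $\Re s=0$ gives $S(N)\lesssim Q$, by \eqref{convex}. Hence the range $N>Q\Delta$ contributes $\lesssim(Q/\Delta)^{1/2}$.

For $N\leq Q\Delta$, move the contour in \eqref{Jdef} to $\Re s=1+\eps$ and use \eqref{iwaniec}. This gives $J(N)\lesssim N$, and so $J(N)\lesssim\min(N,Q/\Delta)$ by hypothesis. The range $N\leq Q\Delta$ therefore contributes at most
$$\sum_\fn\frac{|e(\fn)|}{\Nm\fn^{1/2}}\int_0^{Q\Delta/\Nm\fn}|J(N)|\,\frac{dN}{N^{3/2}}\lesssim\Bigl(\frac Q\Delta\Bigr)^{1/2}\sum_\fn\frac{|e(\fn)|}{\Nm\fn^{1/2}}\min\Bigl(1,\frac{\Delta^2}{\Nm\fn}\Bigr)^{1/2}.$$
The last sum is $\lesssim1$ by \eqref{euler}.
\end{proof}

\subsection{The thickened horocycle}\label{thick}
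We now work in case (II), with $Q/\Delta\leq N\leq Q\Delta$. Let $\fq$ be the product of the conductor ideals of $\pi_1$ and $\pi_2$. Let $\bq$ be an id\`ele which generates $\fq$ at each $v\mid\fq$, equals $C(\pi_{1,v})^{-1/[F_v:\Rr]}$ at each $v\mid\infty$, and is $1$ elsewhere. Thus $|\bq|\asymp1/Q$. Put
$$\mathcal C=\{c\in F_\infty:|c_v|\leq\bq_v\text{ for all }v\mid\infty\},\qquad\cK=\bar n(\mathcal C)\,K_1(\fq),$$
and give both sets their natural probability measures. Let $\beta$ be any measurable function on $\mathcal C$ with $|\beta|\leq1$, regarded also as a function on $\cK$. Define
$$f(z\,n(x)\,a(y)\,\kappa)=\overline\omega(z)\,h(N|y|)\,\beta(\kappa)\qquad(z\in Z(\Aa),\ \kappa\in\cK),$$
and $f=0$ outside $B(\Aa)\cK$. This is well defined because the conductor of $\omega$ divides $\fq$. Our incomplete Eisenstein series is
\begin{equation}\label{Pdef}
P(g)=\sum_{\gamma\in B(F)\backslash G(F)}f(\gamma g)=f(g)+\sum_{\xi\in F}f(wn(\xi)g).
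\end{equation}
It is compactly supported on $\bfX$ and fixed by $K_1(\fq)$. We unfold as in \eqref{iwasawa}, using at infinity the coordinates $b\,\bar n(c)$, in which Haar measure is a constant times $d_Lb\,dc$. For $\Phi$ of central character $\omega$ this gives
\begin{equation}\label{unfold}
\int_\bfX\Phi P=c_\cK\int_\cK\beta(\kappa)\int_{\CF}\int_{\AF}\Phi(n(x)a(y)\kappa)\,h(N|y|)\,dx\,\frac{\dti y}{|y|}\,d\kappa,
\end{equation}
where $c_\cK\asymp|\bq|\prod_{v|\fq}(1+q_v^{-1})^{-1}$. In particular $1\lesssim Qc_\cK\ll1$.

\begin{Lemma}\label{Pbasic}
We have $\|P\|_\infty\lesssim\Delta$ and $\scP P=0$.
\end{Lemma}

\begin{proof}
The set $a(\bq)\cK a(\bq)^{-1}$ is bounded at infinity, and its finite part lies in $K_{\rm f}$. So $f(\gamma g)\neq0$ implies $\ry(\gamma g\,a(\bq)^{-1})\gg Q/N\geq1/\Delta$. By Lemma \ref{geom}(a), this happens for $\lesssim\Delta$ cosets.

By \eqref{unfold}, $\int\eta P$ is a multiple of $\int\eta(y)h(N|y|)|y|^{-1}\dti y$ whenever $\eta^2=\omega$. This vanishes unless $\eta=|\cdot|^{i\tau}$, and in that case it is a multiple of $\hat h(1-i\tau)=0$.
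\end{proof}

The next proposition is the main step of the proof.

\begin{Prop}\label{corr}
Let $\Psi$ be a tame function on $\bfX$. Let $u\in G(\Aa)$ satisfy $\|u\|\leq M$, with $u_v=1$ for $v\mid\fq\infty$. Then
$$\int_\bfX\Psi(g)\,P(gu)\,\overline{P(g)}\,dg\lesssim M^8Q^{-1/80}.$$
\end{Prop}

\begin{proof}
Unfold $\overline P$ by \eqref{unfold}, and insert \eqref{Pdef} for $P(gu)$.

\emph{The small cell.} The factor $f(n(x)a(y)\kappa u)$ is bounded and independent of $x$. The translate $\kappa\Psi$ is tame, and we apply \eqref{closed} to it. The contribution is $\lesssim c_\cK N\cdot M^4N^{-3/8}\ll M^5Q^{-3/8}$.

\emph{The big cell.} The sum over $\xi$ and the integral over $\AF$ combine to an integral over $\Aa$. After the substitution $x\mapsto xy$, the contribution is
\begin{equation}\label{big}
c_\cK\int_\cK\overline{\beta(\kappa)}\int_\Aa\Bigl(\int_{\CF}(\kappa\Psi)(a(y)n(x))\,f(wa(y)n(x)\kappa u)\,\overline{h(N|y|)}\,\dti y\Bigr)dx\,d\kappa .
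\end{equation}
Fix $\kappa$ and $x$, and put $g=wn(x)\kappa u$. Since $wa(y)=y\,a(y)^{-1}w$, the inner integrand vanishes unless $g\in B(\Aa)\cK$. In that case
$$f(wa(y)n(x)\kappa u)=\zeta\,\overline\omega(y)\,h(NY/|y|),$$
where $|\zeta|\leq1$ and $Y\asymp\ry(g)$ do not depend on $y$. So the inner integral has the shape treated in Proposition \ref{torus}, with $\chi'=\overline\omega$ and $V(t)=\overline{h(t)}\,h(N^2Y/t)$.

This weight vanishes unless $1/4\leq N^2Y\leq4$. Now $\ry(g)$ differs from $H(x)^{-2}$ by a factor $\ll\|u\|\leq M$. Hence $H(x)$ is near $Q$, and the inner integral is $\lesssim M^6Q^{-1/80}$.

It remains to bound, for fixed $\kappa$, the measure of the set of $x$ that contribute. Compare bottom rows in the condition $g\in B(\Aa)\cK$. For $v\mid\fq$ it gives $|\bq_vx_v|_v\geq1$. For $v\mid\infty$ and $\kappa_v=\bar n(c_v)$ it gives $|c_v+1/x_v|\leq\bq_v$, whence $|\bq_vx_v|\geq1/2$. Therefore
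$$H(\bq x)\ll|\bq|\,H(x)\lesssim M.$$
By \eqref{Hvol}, these $x$ have measure $\lesssim|\bq|^{-1}M^2\ll QM^2$. As $c_\cK\ll1/Q$, the proposition follows.
\end{proof}

\section{Proof of the theorems}\label{s5}

\subsection{Character twists}
We prove \eqref{goal} in case (I). Take $x$ and $\mathcal G$ from Lemma \ref{gauss}, and put $\varphi=\varphi_{\pi_2}$. By \eqref{fourier} and Mellin inversion, the function \eqref{Jdef} equals $(QN)^{1/2}\Lambda(\varphi)$, where
$$\Lambda(\Phi)=\int_{\CF}\Phi(a(y)n(x))\,\chi(y)\,V(N|y|)\,\dti y,\qquad V(t)=t^{-1/2}h(t).$$
Let $Q/\Delta\leq N\leq Q\Delta$, and write
$$\varphi=(\varphi^\flat-\scP\varphi^\flat)+\scP\varphi^\flat+(\varphi-\varphi^\flat).$$
The first term is tame, by Lemma \ref{trunc} and \eqref{Pbound}. By Proposition \ref{torus} it contributes $\lesssim M^6Q^{-1/80}$ to $\Lambda(\varphi)$. The second term contributes $\lesssim R^{-1/2}$.

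On the support of $\Lambda$ we have $\Ht\leq2N\leq Q^2$, by \eqref{htbound}. There the third term is $\lesssim\Phi$, where
$$\Phi=\Ht^{1/2}\bigl(\vartheta(\Ht/Q^2)-\vartheta(\Ht/R)\bigr)\geq0 .$$
This function has level one, with $\|\Phi\|_1\ll R^{-1/2}$ and $\Sob_7(\Phi)\lesssim1$. Lemma \ref{major} and \eqref{Pbound} give $\mu(\Phi)\lesssim R^{-1/2}+M^2Q^{-3/8}$.

By \eqref{param}, the three contributions total $\lesssim\Delta^{-8}$. So $J(N)\lesssim Q/\Delta$, and Lemma \ref{afe} applies. \qed

\subsection{Rankin--Selberg $L$-functions}
We prove \eqref{goal} in case (II), with the notation of \S\ref{thick}.

\subsubsection{Reduction to a triple integral}
For $c\in F_\infty$, put
$$j(\varphi_1,\varphi_2;c)=\int_{\CF}\int_{\AF}(\varphi_1\varphi_2)\bigl(n(x)a(y)\bar n(c)\bigr)\,h(N|y|)\,dx\,\frac{\dti y}{|y|}.$$
By \eqref{fourier},
$$j(a(-1)\varphi_{\pi_1},\varphi_{\pi_2};0)=\int_{\Aa^\times}W_{\pi_1}(y)W_{\pi_2}(y)\,h(N|y|)\,\frac{\dti y}{|y|}.$$
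This is the function $J(N)$ of \eqref{Jdef} for
$$\mathcal G(s)=D_F^{s-1}\prod_{v|\infty}\int W_v(y)^2\,|y|_v^{s-1}\,\dti y,$$
which is harmless because $W_v\geq0$ at infinity.

Apply the $L^1$ Sobolev inequality to $j$ on the unit ball of each $F_v$, in the variable $c_v/\bq_v$. By the Leibniz rule, $J(N)$ is $\ll$ a sum of boundedly many averages
$$\int_{\mathcal C}|j(\varphi_1,\varphi_2;c)|\,dc .$$
Here $\varphi_1=a(-1)\cD_1\varphi_{\pi_1}$ and $\varphi_2=\cD_2\varphi_{\pi_2}$, with $\cD_1,\cD_2$ of order $\leq3$. By the choice of $\bq_v$, the operator $\cD_1$ is $\pi_1$-normalized.

Fix one such average, and choose $\beta$ so that $\beta j=|j|$. By \eqref{unfold} the average equals $c_\cK^{-1}\int_\bfX\varphi_1\varphi_2P$. Lemmas \ref{mass} and \ref{trunc} give $\|\varphi_1\|_2\lesssim1$ and $\|\varphi_1\varphi_2\|_2\lesssim1$. Hence, by Cauchy--Schwarz and Lemma \ref{Pbasic},
$$\int_{\Ht>R}|\varphi_1\varphi_2P|\lesssim\Delta R^{-1/2}\leq\Delta^{-1}.$$
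In view of Lemma \ref{afe}, it remains to prove that
\begin{equation}\label{triple}
\int_\bfX\varphi_1\Phi\lesssim\Delta^{-1},\qquad\text{where }\Phi=\varphi_2^\flat P .
\end{equation}

\subsubsection{The matrix coefficients of $\Phi$}
We claim that
\begin{equation}\label{decay}
\langle u\Phi,\Phi\rangle\lesssim\Delta^2\,\|u\|^{-3/4}
\end{equation}
for all $u$ as in Proposition \ref{corr}. Since $\Phi$ is spherical outside $\fq\infty$, we may assume that $u=a(\ell)$, where $\ell$ is a finite product of powers of uniformizers.

Put $\Psi=u\varphi_2^\flat\cdot\overline{\varphi_2^\flat}$, so that $\langle u\Phi,\Phi\rangle=\int\Psi\cdot uP\cdot\overline P$. The function $\Psi$ has a level of norm $\ll\|u\|$, and its derivatives are $\lesssim R$ by Lemma \ref{trunc}. Thus $\Psi-\scP\Psi$ is tame. By Proposition \ref{corr} it contributes
$$\lesssim M^8Q^{-1/80}\leq\Delta^{-56}\leq\|u\|^{-3/4}.$$

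The contribution of $\scP\Psi$ is
$$\sum_\eta\langle u\varphi_2^\flat,\eta\varphi_2^\flat\rangle\,\langle uP,\eta P\rangle .$$
As $\Psi$ is fixed by $a(\fo_v^\times)$ for $v\nmid\fq$, the sum runs over the $\lesssim1$ quadratic characters unramified outside $\fq\infty$. By \eqref{mixfin} and Lemma \ref{trunc}, the first factor is $\lesssim\|u\|^{-3/8}+R^{-1}\ll\|u\|^{-3/8}$. By \eqref{mixfin} and Lemma \ref{Pbasic}, the second is $\lesssim\Delta^2\|u\|^{-3/8}$. This proves \eqref{decay}.

\subsubsection{Amplification}
Choose a set of primes of size $U=\Delta^8$ not dividing $\fq$. Let $\fp$ be one of them, of norm $q$. The averages over $K_\fp a(\varpi_\fp)K_\fp$ and $K_\fp a(\varpi_\fp^2)K_\fp$ act on $\varphi_1$ by the scalars
$$\frac{q^{1/2}\lambda_{\pi_1}(\fp)}{q+1}\qquad\text{and}\qquad\frac{\lambda_{\pi_1}(\fp)^2}{q+1}-\frac{\omega_1(\varpi_\fp)}{q}.$$
Put $u_\fp=a(\varpi_\fp^m)$, with $m=1$ if $|\lambda_{\pi_1}(\fp)|\geq1/2$ and $m=2$ otherwise. The corresponding scalar $\sigma_\fp$ satisfies $|\sigma_\fp|\gg\|u_\fp\|^{-1/2}$. Define
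$$\Phi_\fp=\sigma_\fp^{-1}\int_{K_\fp}k\,u_\fp^{-1}\Phi\,dk .$$
Then $\int\varphi_1\Phi_\fp=\int\varphi_1\Phi$ for every $\fp$. Averaging over $\fp$ and applying Cauchy--Schwarz gives
\begin{equation}\label{amp}
\Bigl|\int_\bfX\varphi_1\Phi\Bigr|^2\lesssim\mathbb E_{\fp,\fp'}\bigl|\langle\Phi_\fp,\Phi_{\fp'}\rangle\bigr| .
\end{equation}

All group elements below have norm at most $U^4=M$, so \eqref{decay} applies to them. If $\fp\neq\fp'$, put $u=u_\fp^{-1}u_{\fp'}$, so that $\|u\|\gtrsim U^2$. Then
$$\langle\Phi_\fp,\Phi_{\fp'}\rangle\ll\|u\|^{1/2}\,|\langle u\Phi,\Phi\rangle|\lesssim\Delta^2\|u\|^{-1/4}\lesssim\Delta^2U^{-1/2}.$$
For the diagonal terms, note that $\|u_\fp ku_\fp^{-1}\|=\max(1,q^m|k_{21}|_\fp)^2$. For $0\leq i\leq m$, this equals $q^{2i}$ on a subset of $K_\fp$ of measure at most $q^{i-m}$. Hence
$$\|\Phi_\fp\|_2^2\ll q^m\int_{K_\fp}\bigl|\langle u_\fp ku_\fp^{-1}\Phi,\Phi\rangle\bigr|\,dk\lesssim\Delta^2\sum_{i=0}^mq^{\,i-3i/2}\ll\Delta^2 .$$
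These terms form a proportion $\lesssim1/U$. So the right side of \eqref{amp} is $\lesssim\Delta^2U^{-1/2}=\Delta^{-2}$. This is \eqref{triple}, and \eqref{goal} follows in case (II). \qed

\subsection{Conclusion}
In both cases we have shown that $L(1/2)\lesssim Q^{1/2-2\cdot10^{-5}}$.

Take $\pi_2=1\boxplus1$. Then $L(1/2)$ is $L(\chi,1/2)^2$ in case (I) and $L(\pi_1,1/2)^2$ in case (II). This proves Theorem \ref{GL12} for characters and for cuspidal representations, with polynomial dependence on $D_F$. The case $\chi\boxplus\chi'$ follows by factorization.

We turn to Theorem \ref{RSthm}. Suppose that $\pi_2$ is cuspidal. We use case (II) if $\pi_1$ is cuspidal, and case (I) twice if $\pi_1=\chi\boxplus\chi'$. Either way $L(\pi_1\otimes\pi_2,1/2)\ll C(\pi_1)^{1/2-2\delta}$, and \eqref{cond} gives the stated bound. Finally, if $\pi_2=\chi\boxplus\chi'$, apply Theorem \ref{GL12} to $\pi_1\otimes\chi$ and to $\pi_1\otimes\chi'$. \qed

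\end{document}
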